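# Quantics tensor train solvers for the Gross–Pitaevskii equation with subpolynomial total cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantics tensor train (QTT) solvers for the Gross–Pitaevskii equation are cheap per time step, provided the bond dimension stays small. We bound both the bond dimension and the cost of the whole computation. Consider up to three dimensions, $N$ grid points per direction, accuracy $\varepsilon$ and $\Lambda=\ln(N/\varepsilon)$. The potential is bounded and has bond dimension $r$, but need not be smooth in space. We prove that every bounded solution that is Gevrey smooth in time has bond dimension $\exp O(\sqrt{\Lambda\ln(r\Lambda)})$. This includes ground states and smooth ramps. We give a static and a dynamic solver whose total cost is polynomial in the bond dimension, $r$ and $\Lambda$. The cost is therefore $N^{o(1)}$ when $r=N^{o(1)}$ and $\varepsilon=N^{-O(1)}$. For $r\ge\log_2N$ the exponent is optimal up to a constant factor. Smoothness in time cannot be dropped: suddenly switching on a rank-one barrier produces bond dimension at least $N^{1/4}/8$.

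## I. Introduction

A grid simulation of a wave equation must resolve the finest feature of the medium, and its cost grows with the number of grid points. Tensor networks offer a way around this. Indexing the grid by binary digits turns a function into the state of a short spin chain, which can often be compressed as a matrix product state. This is the QTT format [1].

Bou-Comas, Płodzień, Tagliacozzo and García-Ripoll [2] built QTT solvers for the one-dimensional Gross–Pitaevskii equation (GPE), with contact and long-range interactions. Other groups have simulated multiscale traps and vortices in this format [3–5]. Recent tensor solvers also treat ground states by Riemannian optimization [6] and heterogeneous linear elliptic problems [7].

Two gaps separate these results from a complexity guarantee. First, the small bond dimension is observed rather than proved. Second, a cheap step does not make a cheap solver. The explicit schemes of Ref. [2] need a time step below the squared grid spacing, and hence at least of order $N^2$ steps.

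Existing theory does not close these gaps. The rank bounds of Refs. [8–10] rest on spatial smoothness, possibly with point singularities or separated periodic scales. Ranks along a linear iteration with quasiperiodic coefficients are studied in Ref. [11]. The rank-controlled integrator of Ref. [12] treats linear Schrödinger equations and uses the fact that free evolution preserves ranks. This holds when the tensor legs are coordinates, but fails when they are digits. Methods designed for rough potentials [13] need no low-rank structure, but converge algebraically, so their cost is a power of $1/\varepsilon$.

In this work we show that smoothness in time can replace smoothness in space. It gives a rank bound (Theorem 1) and solvers without a grid-dependent step restriction (Theorems 2 and 3). To our knowledge these are the first subpolynomial bounds on the total cost of solving the GPE with rough potentials. Theorems 5 and 6 show that the bound is sharp and that a hypothesis on time dependence is necessary. We borrow truncated iterations from Ref. [14], the slaving of high Fourier modes from nonlinear Galerkin methods [15], and the exchange of time and space derivatives from Kato [16].

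Sections II and III fix the equation and the tensor formalism. Section IV proves the rank bound, and Section V presents the algorithms. Section VI applies them to ramps, Section VII gives the lower bounds, and Section VIII concludes.

## II. Preliminaries: the Gross–Pitaevskii equation

We work on the periodic unit cube in dimension $d\le3$, with $N=2^n$ points per direction and spacing $h=1/N$. Integrals are grid averages, $\|\cdot\|$ is the $L^2$ norm, and $\Delta$ is the second-difference Laplacian. As in Ref. [2], the object to be computed is the solution of the grid equation

$$i\partial_t\psi=-\Delta\psi+V(t)\psi+\big(W(t)*|\psi|^2\big)\psi,\qquad 0\le t\le T.\tag{1}$$

Here $V$ is real and $W$ is real and even. A contact interaction $g|\psi|^2\psi$ corresponds to a point mass $W$, with $\|W\|_1=|g|$.

The data are given as $V=\sum_j\theta_j(t)V_j$ and $W=\sum_j\theta_j(t)W_j$. In each sum the bond dimensions of the terms add up to at most $r$, where $2\le r\le N^d$. We assume the Gevrey bounds

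$$\|\partial_t^kV\|_\infty,\ \|\partial_t^kW\|_1\le A^{k+1}k!^s\qquad(k\ge0)\tag{2}$$

for some $A,s\ge1$. A solution is called **regular** if also $\|\partial_t^k\psi\|_\infty\le A^{k+1}k!^s$ on $[0,T]$. No spatial derivative is assumed to be bounded.

Constants $C,c$ and $O(\cdot)$ depend only on $d,T,A,s$. We put $\Lambda=\ln(N/\varepsilon)$ with $\varepsilon<1/2$, and assume that $\Lambda$ exceeds a large constant; otherwise decrease $\varepsilon$. Costs count exact arithmetic operations and evaluations of elementary functions and of the $\theta_j$. Singular value decompositions are charged their usual polynomial cost.

For $\mathbf k\in(-N/2,N/2]^d$, the eigenvalue $\lambda_{\mathbf k}=4N^2\sum_i\sin^2(\pi k_i/N)$ of $-\Delta$ lies between $16|\mathbf k|^2$ and $4dN^2$. Let $H=1-\Delta$, let $P$ project onto the modes $|\mathbf k|_\infty\le K$, and let $Q=1-P$. Since $d\le3$, Cauchy–Schwarz in Fourier space gives

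$$\begin{aligned}\|Pf\|_\infty&\le CK^{3/2}\|f\|,&\|H^{-1}f\|_\infty&\le C\|f\|,\\ \|H^{-1}Qf\|&\le K^{-2}\|f\|,&\|H^{-1}Qf\|_\infty&\le CK^{-1/2}\|f\|.\end{aligned}\tag{3}$$

## III. Tensor network formalism

### A. Ranks and rounding

The $\ell$th QTT core carries the $\ell$th binary digit of all $d$ coordinates. The cut after this core divides the box into *cells* of side $b=2^{-\ell}$. Arrange $f$ as a matrix whose rows are cells and whose columns are positions within a cell, and call its rank $\operatorname{rk}_\ell f$. The bond dimension is $\max_\ell\operatorname{rk}_\ell f$. We write $\chi(f,\varepsilon)$ for the least bond dimension of a function within $\varepsilon$ of $f$ in $L^2$.

Ranks are subadditive under sums and submultiplicative under pointwise products. Plane waves have rank one. The ripple-carry construction [2] gives

$$\operatorname{rk}_\ell(W*f)\le2^d\operatorname{rk}_\ell W\,\operatorname{rk}_\ell f,\qquad \operatorname{rk}_\ell(\Delta f)\le(4d+1)\operatorname{rk}_\ell f.$$

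These operations, and inner products, take time polynomial in $n$ and the bond dimensions.

Let $\mathcal R$ denote TT-SVD rounding to bond dimension $R$. Its error is at most $\sqrt n$ times the largest error of a best rank-$R$ approximation at a single cut [17]. Hence

$$\chi(f_*,\delta)\le R\quad\Longrightarrow\quad\|\mathcal Rf-f_*\|\le(1+\sqrt n)\|f-f_*\|+\sqrt n\,\delta.\tag{4}$$

### B. The Green operator

The following construction is standard.

**Lemma 1.** *In time polynomial in $\ln(N/\delta)$ one can build a matrix product operator $\Gamma$, diagonal in Fourier space, whose eigenvalues equal those of $H^{-1}$ up to relative error $\delta$.*

*Proof.* On $[1,1+4dN^2]$, the function $1/x$ is approximated to relative error $\delta/2$ by an explicit sum $\sum_\nu w_\nu e^{-s_\nu x}$ with positive parameters and $O(\ln^2(N/\delta))$ terms [18]. Each $e^{-s_\nu H}$ is $e^{-s_\nu}$ times a tensor product of one-dimensional heat operators.

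On $x\le0$, the function $e^x$ is approximated uniformly within $\eta$ by an explicit sum of $O(\ln(1/\eta))$ fractions $c_j/(z_j-x)$, with poles off that half-line [19]. Take $\eta=c\delta/N^2$. A one-dimensional resolvent is a convolution with a sum of two exponentials, so it has bond dimension at most four. ∎

## IV. Expanding the QTT toolbox

### A. Separating the scales at one cut

Fix a cut $\ell$, with cell side $b=2^{-\ell}$, and define

$$S=e^{b^2\Delta},\qquad G=\int_0^{b^2}e^{\sigma\Delta}\,d\sigma,\qquad\text{so that}\quad f=Sf-G\Delta f.\tag{5}$$

Heat operators are averages of translations. In the maximum norm, therefore, $\|S\|\le1$ and $\|G\|\le b^2$.

**Lemma 2.** *Let $0<\eta<1/2$ and $m=\ln(N/\eta)$. In the maximum norm:*

*(i) $Sf$ is within $\eta\|f\|_\infty$ of a function with $\operatorname{rk}_\ell\le(Cm)^d$.*

*(ii) $G$ is within $\eta b^2$ of an operator that multiplies $\operatorname{rk}_\ell$ by at most $(Cm)^d$.*

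*Proof.* (i) We use polynomial approximation on cells, as in Ref. [10]. On each cell, replace every Fourier mode of $Sf$ by its Taylor polynomial of degree below $q$. The result has rank at most $q^d$. The error, divided by $\|f\|_\infty$, is at most

$$\sum_{\mathbf k}e^{-16b^2|\mathbf k|^2}\frac{(2\pi\sqrt d\,b|\mathbf k|)^q}{q!}\le N^d(C/\sqrt q)^q.$$

So $q=O(m)$ suffices.

(ii) The kernel of $e^{\sigma\Delta}$ is the law of a random walk. Each coordinate $X$, in lattice units, satisfies $\mathbb E e^{\vartheta X}=\exp[2\sigma N^2(\cosh\vartheta-1)]$. For $\sigma\le b^2$ and $\vartheta=\pm1/(bN)$ this is at most $e^2$. The probability of moving more than $j$ cells in some direction is thus at most $2de^{2-j}$. Truncate the kernel of $G$ at $j=O(m)$. What remains is supported on $(2j+2)^d$ cells, and this number bounds its rank. ∎

### B. Non-linearity

**Theorem 1.** *Every regular solution satisfies, for all $t\in[0,T]$,*

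$$\chi(\psi(t),\varepsilon)\le\exp\Big(C\sqrt{\Lambda\ln(r\Lambda)}\Big).\tag{6}$$

Coarse cuts have few cells. At fine cuts, Eq. (5) yields an expansion in the small parameter $b^2$.

*Proof.* Put

$$\ell_0=C_1\sqrt{\Lambda\ln(r\Lambda)},\qquad p=\Big\lceil\sqrt{\Lambda/\ln(r\Lambda)}\,\Big\rceil.$$

For $\ell<\ell_0$ we have $\operatorname{rk}_\ell\psi\le2^{d\ell_0}$. Now fix $\ell\ge\ell_0$ and write $f^{[k]}=\partial_t^kf(t)/k!$. For $k\le p$, the norms of $\psi^{[k]}$, $V^{[k]}$ and $W^{[k]}$ are at most $A(Ap^{s-1})^k$. Equations (1) and (5) give

$$\begin{aligned}\psi^{[k]}=S\psi^{[k]}+G\Big[&i(k+1)\psi^{[k+1]}-\sum V^{[j_0]}\psi^{[j_1]}\\&-\sum\big(W^{[j_0]}*(\psi^{[j_1]}\bar\psi^{[j_2]})\big)\psi^{[j_3]}\Big],\end{aligned}\tag{7}$$

where the indices in each sum add up to $k$. For $k<p$ the right side has at most $4p^3$ terms.

Call a wavefunction factor *closed* if $S$ acts directly on it, and *open* otherwise. Start from $\psi^{[0]}$. Whenever a term has an open factor and fewer than $p$ operators $G$, substitute Eq. (7), or its conjugate, for that factor and expand.

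A term with $j$ operators $G$ has at most $2j+1$ wavefunction factors and at most $j$ coefficient factors. Its derivative indices add up to at most $j$. Its maximum norm is therefore at most

$$A\,(A^4p^sb^2)^j.\tag{8}$$

Each substitution either adds a $G$ or closes a factor. Every branch thus stops after at most $4p$ substitutions, and there are at most $(4p^3)^{4p}$ final terms.

Final terms that still have an open factor have $j=p$, and we discard them. For $C_1$ large, their sum is at most

$$(Cp^{s+12}b^2)^p\le b^p\le2^{-C_1\Lambda}\le e^{-2\Lambda}.$$

In the other terms, replace each closed factor and each $G$ using Lemma 2 with $\eta=e^{-C_2\Lambda}$. By Eq. (8), one term changes by at most $A[(1+\eta)^{4p}-1]$. Since $p\ln p=O(\Lambda)$, the total change is below $e^{-2\Lambda}$ for $C_2$ large.

Each modified term has rank at most $(C\Lambda)^{4dp}(2^dr)^p$. Their sum has rank at most $(r\Lambda)^{Cp}$. This obeys Eq. (6), because $\ln(r\Lambda)=O(\Lambda)$. Finally, TT-SVD combines the cuts with total error $2\sqrt n\,e^{-2\Lambda}\le\varepsilon$. ∎

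### C. Stationary states in one dimension

Let $d=1$, and let a real $\varphi$ solve $-\Delta\varphi=(\mu-V-g\varphi^2)\varphi$ with $\varphi,V,\mu,g$ bounded by $A$. Then also

$$\chi(\varphi,\varepsilon)\le(C\Lambda)^{r+2}.\tag{9}$$

To see this, let $S$ be linear interpolation between the endpoints of each cell, and let $G$ be the Dirichlet Green operator of the cell. The identity $f=Sf-G\Delta f$ and the norm bounds still hold. Each substitution now gives four terms, so the discarded part is at most $(Cb^2)^p$. For $\ell\ge C$ it suffices to take $p=O(\Lambda)$.

On a cell, the retained part is a polynomial of degree at most $3p+1$ in $r+2$ numbers. These are the two endpoint values and the coordinates of $V$ in its row space. The coefficients are functions of position that are the same in every cell. Counting monomials gives Eq. (9).

## V. Algorithms

Both solvers treat a few low Fourier modes with dense linear algebra. The remaining modes are found by a strongly contracting iteration, which absorbs the rounding errors. Throughout, $\delta=e^{-3\Lambda}$ and $\Gamma$ is the operator of Lemma 1.

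### A. Static solver

Consider a contact interaction $g\ge0$ and a fixed potential $V$. For $\theta\in[0,1]$, let $\varphi_\theta>0$ be the normalized ground state for the data $(\theta V,\theta g)$, with chemical potential $\mu_\theta$.

**Theorem 2.** *Given a number $\chi\ge\max_\theta\chi(\varphi_\theta,e^{-6\Lambda})$, one can compute $\mu_1$ and a QTT for $\varphi_1$, with maximum-norm error $\varepsilon$, in $(\chi r\Lambda)^{O(1)}$ operations.*

*Proof.* Take as unknown $X=(w,\mu)\in L^2\times\mathbb R$, with $\varphi=H^{-1}w$. The ground state $X_\theta$ is a zero of

$$\Phi_\theta(X)=\big(w+(\theta V+\theta g\varphi^2-\mu-1)\varphi,\ \|\varphi\|^2-1\big).$$

By Eq. (3), the first two derivatives of $\Phi$ are bounded on bounded sets, uniformly in $N$. Appendix A shows that $X_\theta$, $\partial_\theta X_\theta$ and $D\Phi_\theta(X_\theta)^{-1}$ are uniformly bounded.

Set $K=\lceil\Lambda\rceil$ and $R=(4d+2)\chi$, so that $\chi(H\varphi_\theta,\delta)\le R$. Start from $X_0=(1,0)$ and increase $\theta$ in steps of $1/K$. At each value perform $O(\Lambda)$ iterations

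$$X\leftarrow\mathcal R\big(X-J^{-1}\Phi_\theta(X)\big),$$

where $\mathcal R$ acts on $w$ and $\varphi$ is evaluated as $\Gamma w$. Here $J$ is the derivative of $\Phi_\theta$ at $X$, except that the variation $H^{-1}w'$ is replaced by $H^{-1}Pw'$.

The operator $J-1$ depends only on $(Pw',\mu')$. Applying $J^{-1}$ therefore needs one dense solve of size at most $(2K+1)^d+1$, followed by a sum of that many QTTs.

Let $\zeta=\|X-X_\theta\|$. By Eq. (3), $J$ is within $C(\zeta+K^{-2})$ of $D\Phi_\theta(X_\theta)$. Equation (4) then gives

$$\zeta_{\rm new}\le C\sqrt n\,\big[(\zeta+K^{-2})\zeta+\delta\big].$$

Each stage starts with $\zeta=O(1/\Lambda)$, and $n=O(\Lambda)$. So $\zeta_{\rm new}\le\zeta/2+C\sqrt n\,\delta$, and each stage ends with $\zeta\le C\sqrt n\,\delta$. Equation (3) converts this into the maximum-norm bound. Every intermediate bond dimension is polynomial in $R,r,\Lambda$. ∎

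The states $e^{-i\mu_\theta t}\varphi_\theta$ are regular by Appendix A, so Theorem 1 supplies an admissible $\chi$. In one dimension, Eq. (9) gives total cost $\Lambda^{O(r)}$, which is polylogarithmic for every fixed $r$.

### B. Dynamic solver

**Theorem 3.** *Let $\psi$ be regular, and let a number $\chi\ge\max_t\chi(\psi(t),e^{-6\Lambda})$ be given. For any $t\in[0,T]$ one can compute a QTT for $\psi(t)$, with maximum-norm error $\varepsilon$, in $(\chi r\Lambda)^{O(1)}$ operations. The initial state enters only through $\Lambda^{O(1)}$ Fourier coefficients, needed to $\ell^2$ accuracy $\delta$.*

*Proof.* Write Eq. (1) as $i\partial_t\psi=H\psi+F(t,\psi)$, and choose

$$p=\lceil\Lambda\rceil,\qquad K=\lceil\Lambda^{8s}\rceil,\qquad\tau=T/\lceil T\Lambda^{13s}\rceil.$$

*Reformulation.* Define

$$y_*=F(t,\psi)-iQ\partial_t\psi=iP\partial_t\psi-H\psi.$$

The first form shows that $\|\partial_t^ky_*\|\le C^{k+1}k!^s$. The second shows that $\chi(y_*,\delta)\le R:=(4d+2)\chi+(2K+1)^d$.

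On a step $[t_0,t_0+\tau]$, put

$$\Psi[a,y](t)=e^{-i(t-t_0)H}a-i\int_{t_0}^te^{-i(t-\sigma)H}Py(\sigma)\,d\sigma-\Gamma Qy(t),\tag{10}$$

where $a=Pa$. We have $Py_*=PF$ and $Qy_*=-HQ\psi$. If $\Gamma$ were exactly $H^{-1}$, these would give

$$\psi=\Psi[P\psi(t_0),y_*],\qquad y_*=F(t,\psi)+i\Gamma Q\,\partial_ty_*.$$

*Algorithm.* Store $a$ as a plain vector. Represent $y$ as a polynomial in time, through its QTT values at the $p$ Chebyshev nodes $t_j$ of the step. Start with $y=0$ and perform $O(\Lambda)$ sweeps, updating all nodes together:

$$y(t_j)\leftarrow\mathcal R\Big(F\big(t_j,\Psi[a,y](t_j)\big)+i\Gamma Q\,\partial_ty(t_j)\Big).\tag{11}$$

The output on this step is $\Psi[a,y]$. The next step starts from $a\leftarrow P\Psi[a,y](t_0+\tau)$. The propagator in Eq. (10) acts only on low modes, where the integrals are elementary.

*Error on one step.* The interpolant of $y_*$ and its derivative have errors at most $C^{p+1}p\,\tau^{-1}(\tau p^{s-1})^p\le\delta$. Let

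$$\zeta=\max_j\|y(t_j)-y_*(t_j)\|,\qquad\xi=\|a-P\psi(t_0)\|.$$

Let $L=O(\ln\Lambda)$ be the Lebesgue constant of the nodes. Using Markov's polynomial inequality for the derivative, we have throughout the step

$$\|y-y_*\|\le L\zeta+\delta,\qquad\|\partial_t(y-y_*)\|\le2p^2L\zeta/\tau+\delta.$$

Equations (3) and (10) now give

$$\|\Psi-\psi\|\le\xi+(\tau+2K^{-2})L\zeta+C\delta,$$

$$\|\Psi-\psi\|_\infty\le CK^{3/2}\xi+C\big(K^{3/2}\tau+K^{-1/2}\big)(L\zeta+\delta).\tag{12}$$

Assume inductively that $\xi\le e^{-2\Lambda}$. Initially $\zeta\le C_0:=1+\sup_t\|y_*\|$. Since $K^{3/2}\tau=O(\Lambda^{-s})$, the right side of Eq. (12) is below one whenever $\zeta\le C_0$.

On functions bounded by $A+1$, the map $F$ is Lipschitz in $L^2$ with constant $C$. Applying Eq. (4) to Eq. (11),

$$\zeta_{\rm new}\le C\sqrt n\,L\Big(\tau+\frac{p^2}{\tau K^2}\Big)\zeta+C\sqrt n(\xi+\delta)\le\frac\zeta2+C\sqrt n(\xi+\delta).$$

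The last step holds because the large bracket is $O(1/\Lambda)$. Thus $\zeta$ stays below $C_0$, and the sweeps end with $\zeta\le C\sqrt n(\xi+\delta)$.

*Accumulation.* The update of $a$ satisfies

$$\xi_{\rm new}\le\xi+\tau(L\zeta+\delta)\le\xi+C\tau\sqrt n\,L(\xi+\delta).$$

Over all steps,

$$\xi+\delta\le2\delta\exp(CT\sqrt n\,L)\le e^{-2\Lambda},$$

since $\sqrt n\,L=o(\Lambda)$. This closes the induction. Equation (12) then bounds the output error by $\Lambda^Ce^{-2\Lambda}\le\varepsilon$.

There are $\Lambda^{O(1)}$ node updates. Each forms and rounds a QTT of bond dimension polynomial in $R,r,\Lambda$. ∎

## VI. Applications

Regularity holds when the rough part of the data is changed smoothly in time.

**Proposition 4.** *Assume Eq. (2), and let all derivatives of the $\theta_j$ vanish at $t=0$. Suppose that one of the following holds:*

*(a) $\psi(0)$ is a stationary state of $V(0),W(0)$, with $|\mu|,\|\psi(0)\|_\infty\le A$;*

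*(b) both $f=\psi(0)$ and $f=V(0)$ satisfy $\sum_{\mathbf k}e^{|\mathbf k|/A}|\hat f(\mathbf k)|\le A$.*

*If $\|\psi(t)\|_\infty\le C$ on $[0,T]$, then $\psi$ is regular, with exponent $\max(s,5)$ and a constant independent of $N$. For $d=1$ the bound on $\|\psi(t)\|_\infty$ holds automatically.*

The proof is in Appendix B. A suitable ramp of duration $t_{\rm r}$ has $\theta'(t)\propto\exp[-1/(t(t_{\rm r}-t))]$, for which $s=2$.

For example, let $V$ combine a harmonic trap, finitely many box barriers, and finitely many cosines with arbitrary wave vectors. The Aubry–André–Harper potential used in Ref. [2] is of this form. Then $r=O(1)$, however narrow the barriers or short the wavelengths.

Prepare the ground state with Theorem 2, and smoothly ramp any of these terms or a long-range interaction of bounded bond dimension. Theorems 1 and 3 compute the evolution at total cost $\exp O(\sqrt{\Lambda\ln\Lambda})$. This is unconditional in one dimension. In two and three dimensions it holds as long as the density stays bounded independently of $N$.

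## VII. Numerical resources

Combining Theorems 1–3, the total cost of either solver is

$$\exp O\Big(\sqrt{\Lambda\ln(r\Lambda)}\Big).\tag{13}$$

Whenever a polylogarithmic bound on $\chi$ and $r$ is available, the total cost is polylogarithmic as well. We now show that Eq. (13) cannot be improved in general. Both examples are one-dimensional, with a fixed contact interaction $g\ge0$.

### A. Optimality

**Theorem 5.** *There is $c>0$ such that, for all large $n$ and all $n\le r\le N^c$, some potential with $\|V\|_\infty\le1$ and bond dimension at most $r$ has a ground state with*

$$\chi(\varphi,1/N)\ge\exp\big(c\sqrt{n\ln r}\big).$$

In this range the bound matches Eq. (13), up to the constant in the exponent. In particular, no solver with QTT output has cost polynomial in $r$ and $\log N$.

*Proof.* Fix a large integer $C_0$ and then a small $c_0$. Put

$$p=\big\lfloor c_0\sqrt{n/\log_2r}\big\rfloor,\qquad\kappa=\lfloor\log_2(r/p)\rfloor,\qquad m=C_0p\kappa,\qquad b=2^{-m}.$$

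Then $p\ge1$, $2^\kappa\ge\max(4p,\sqrt r)$ and $n\ge20pm$.

Split the first $2p\kappa$ digits of $x$ into blocks $\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_p$ of $\kappa$ digits each. Let $X$ be the left endpoint of the cell of side $b$ that contains $x$. Define

$$v=\frac1p\sum_{i=1}^p(-1)^{\alpha_i\cdot\beta_i},\qquad V(x)=b^{-1/2}\,v\,(x-X).$$

The bond dimension of $V$ is at most $p2^\kappa\le r$, and $\|V\|_\infty\le b^{1/2}$. We will recover $v^p$ from $\varphi$ by a linear operation inside each cell.

Comparing energies with the constant state gives $\|\nabla\varphi\|^2\le2b^{1/2}$, where $\nabla$ is the forward difference. Hence $\varphi=1+O(b^{1/4})$ uniformly. Also $|\mu|\le C$ and $\|\nabla\varphi\|_\infty\le\|\Delta\varphi\|_1\le C$.

On one cell put $z=b^{-1/6}(x-X)$, and let $u$ solve

$$u''=\big[vz+b^{1/3}(gu^2-\mu)\big]u,\qquad u(0)=\varphi(X),\quad u'(0)=b^{1/6}\nabla\varphi(X).$$

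The grid equation is the central-difference scheme for this problem. In the variable $x$ its consistency error is $O(hb^{-1/2})$ on an interval of length $b$. So $\varphi=u+O(h)$ on the cell.

By Gronwall's inequality along rays, $u$ is holomorphic on $|z|\le1$. There it is within $Cb^{1/6}$ of the solution of $Y''=vzY$ with $Y(0)=1$, $Y'(0)=0$. The coefficient of $z^{3p}$ in $Y$ is $\gamma v^p$, where

$$\gamma=\prod_{j=1}^p\frac1{3j(3j-1)}\ge(3p)^{-2p}.$$

Let $\mathcal D$ be the divided difference of order $3p$ in $z$, at the grid points $x=X+jb^2$, $0\le j\le3p$. We have $\mathcal Du=u^{(3p)}(z_*)/(3p)!$ for some $0\le z_*\le b^{5/6}$. Cauchy's estimates therefore give $\mathcal Du=\gamma v^p+O(C^pb^{1/6})$.

Suppose $\|\tilde\varphi-\varphi\|\le1/N$, so that $\|\tilde\varphi-\varphi\|_\infty\le N^{-1/2}$. We have $|\mathcal Df|\le(2/b^2)^{3p}\|f\|_\infty$ and $n\ge20pm$. For $C_0$ large it follows that, in every cell,

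$$|\gamma^{-1}\mathcal D\tilde\varphi-v^p|\le\gamma^{-1}C^pb^{1/6}\le\tfrac12e^{-p}.\tag{14}$$

Set the digits of $X$ after the first $2p\kappa$ to zero. View $\mathcal D\tilde\varphi$ as a matrix with indices $\alpha,\beta$ and order $D=2^{p\kappa}$. Its rank is at most $\operatorname{rk}_{p\kappa}\tilde\varphi$.

In $v^p$, the Hadamard matrix $\prod_i(-1)^{\alpha_i\cdot\beta_i}$ has coefficient $p!/p^p\ge e^{-p}$. The other terms are products over proper subsets of the blocks. Their total rank is at most $(1+2^\kappa)^p-D<0.3D$.

If $\operatorname{rk}_{p\kappa}\tilde\varphi\le D/5$, Eq. (14) places the Hadamard matrix entrywise within $1/2$ of a matrix of rank at most $D/2$. But its singular values are all equal, so the root-mean-square distance to such a matrix is at least $1/\sqrt2$. Hence $\chi(\varphi,1/N)>2^{p\kappa}/5$, and $p\kappa\ge c\sqrt{n\ln r}$. ∎

### B. Sudden quenches

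**Theorem 6.** *Let $B=2^m$, $q=2B^2$ and $N=q^2$. Let $\psi(0)=1$, and let $V$ be the indicator of $[0,1/q)$, which has bond dimension one. For large $m$, at time $t=1/(2\pi q)$,*

$$\chi(\psi(t),N^{-3})\ge N^{1/4}/8.$$

The mechanism is the fractional Talbot effect [20]. Ramping up the same barrier over a fixed time gives bond dimension $N^{o(1)}$, by Proposition 4 and Theorem 1.

*Proof.* Put $u=e^{igt}\psi$, so that $i\partial_tu=-\Delta u+Vu+g(|u|^2-1)u$. The energy estimate of Appendix B bounds $\|u\|_\infty$.

The derivative $\partial_tu$ starts at $-iV$ and solves a Schrödinger equation with bounded lower-order terms. Duhamel's formula gives $i\partial_tu=e^{it\Delta}V+O(t\|V\|)$ and $u=1+O(t\|V\|)$ in $L^2$. Thus

$$V-\Delta u=e^{it\Delta}V+O(t\|V\|).$$

We have $t\lambda_k=2\pi k^2/q+O(k^4/q^5)$, $|\hat V(k)|\le1/(2|k|)$ and $\|V\|^2=1/q$. Splitting the modes at $|k|=q^{9/8}$ shows that $e^{it\Delta}V=f+o(\|V\|)$, where $\hat f(k)=e^{-2\pi ik^2/q}\hat V(k)$.

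This multiplier has period $q$. Hence $f$ is constant on each interval $[j/q,(j+1)/q)$, with value

$$c_j=q^{-1}\sum_{k\bmod q}e^{2\pi i(jk-k^2)/q}.$$

Shifting $k$ by $q/2$ shows that $c_j=0$ for odd $j$. Completing the square gives $c_{2j}=c_0e^{2\pi ij^2/q}$.

Write $j=B\alpha+\beta$ with $0\le\alpha,\beta<B$. Up to row and column phases, $c_{2j}$ is $c_0$ times the Fourier matrix $e^{2\pi i\alpha\beta/B}$. So $f$ has $B$ equal nonzero singular values at cut $m$, and $\|f\|=\|V\|$.

Let $\tilde u$ be within $N^{-3}$ of $u$, with bond dimension $\chi$. Then $V-\Delta\tilde u$ has rank at most $5\chi+1$ and is within $o(\|f\|)$ of $f$. Therefore $5\chi+1\ge(1-o(1))B$, and $B=N^{1/4}/\sqrt2$. ∎

## VIII. Conclusions

We have bounded the total cost of solving the GPE in QTT form, for rough potentials and in up to three dimensions. The bound is subpolynomial for repulsive ground states and for smooth ramps with bounded density. It is optimal once the bond dimension of the potential reaches $\log_2N$, and it fails for sudden quenches.

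The results are asymptotic. The polynomial exponents are not optimized, floating-point errors are not analyzed, and the constants depend on the final time and on the size of the data. For potentials of fixed bond dimension, it remains open whether the cost is polylogarithmic beyond the one-dimensional stationary case.

## Appendix A: Uniform estimates for the ground state

Let $\varphi\ge0$ minimize

$$E(f)=\|\nabla f\|^2+\theta\int Vf^2+\tfrac12\theta g\int f^4$$

subject to $\|f\|=1$. Comparison with $f=1$ gives $|\mu|\le C$.

Put $U=\theta V+\theta g\varphi^2-\mu$. Then $\varphi=e^{\Delta-U}\varphi$ and $U\ge-C$. The kernel of $e^\Delta$ lies in $[1/2,3/2]$, because $\sum_{\mathbf k\ne0}e^{-16|\mathbf k|^2}<1/2$. The Trotter formula gives $\varphi\le Ce^\Delta\varphi\le C$. So $|U|\le C$, and then

$$\varphi\ge ce^\Delta\varphi\ge c\|\varphi\|_1/2\ge c'.$$

In particular $H\varphi$ is bounded. Summation by parts gives

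$$\langle\varphi f,(-\Delta+U)\varphi f\rangle=\sum_i\int\varphi(x)\varphi(x+he_i)|\nabla_if|^2\ge c\,\big\|f-\textstyle\int f\big\|^2.$$

Hence $-\Delta+U\ge c$ on $\varphi^\perp$. For normalized $f$ we also have

$$E(f)-E(\varphi)=\langle f,(-\Delta+U)f\rangle+\tfrac12\theta g\int(f^2-\varphi^2)^2.$$

Both identities hold for any positive normalized solution. Such a solution is therefore unique and is the ground state.

With $\varphi'=H^{-1}w'$, the equation $D\Phi_\theta(w',\mu')=(f,\beta)$ reads

$$(-\Delta+U+2\theta g\varphi^2)\varphi'-\mu'\varphi=f,\qquad2\langle\varphi,\varphi'\rangle=\beta.$$

The second equation fixes the component of $\varphi'$ along $\varphi$. Testing the first against the orthogonal component bounds that component by $C(\|f\|+|\beta|)$. Testing against $\varphi$ bounds $\mu'$, and the equation itself then bounds $w'$.

So $D\Phi_\theta^{-1}$ is uniformly bounded. The implicit function theorem and uniqueness give $\|\partial_\theta X_\theta\|\le C$.

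## Appendix B: Regularity in time

*Boundedness for $d=1$.* The norm $\|\psi\|$ is conserved, so $\|\psi\|_\infty^2\le C(1+\|\nabla\psi\|)$. The energy thus satisfies $E\ge\frac12\|\nabla\psi\|^2-C$. Its time derivative involves only $\partial_tV$ and $\partial_tW$, so $|dE/dt|\le C(1+\|\nabla\psi\|)$. The initial energy is bounded, and Gronwall's inequality bounds $\|\psi\|_\infty$.

*Initial derivatives.* We claim $\|\partial_t^k\psi(0)\|\le C^{k+1}k!^3$. The derivatives of $V$ and $W$ vanish at $t=0$, so they play no role. In case (a), $\partial_t^k\psi(0)=(-i\mu)^k\psi(0)$.

In case (b), use the algebra norms $\sum e^{\rho|\mathbf k|}|\hat f(\mathbf k)|$. Fix $k$, and measure the $j$th Taylor coefficient of $\psi$ at $\rho=(1-j/k)/A$. Each application of $\Delta$ costs a factor $Ck^2$. The coefficients are therefore majorized by those of the solution of $x'=Ck^2(x+x^3)$, $x(0)=A$. The $k$th is at most $C^{k+1}k^{2k}$, which proves the claim.

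*Propagation.* Differentiate Eq. (1) $k$ times. The terms in which one wavefunction factor carries all $k$ derivatives have $L^2$ norm at most $C\|\partial_t^k\psi\|$. Call the sum of the other terms $R_k$.

Let $a_k$, $b_k$ and $\rho_k$ be the suprema in time of $\|\partial_t^k\psi\|$, $\|\partial_t^k\psi\|_\infty$ and $\|R_k\|$. Gronwall's inequality and Eq. (3) give

$$a_k\le C\big(\|\partial_t^k\psi(0)\|+\rho_k\big),\qquad b_k\le C(a_{k+1}+a_k+\rho_k).\tag{B1}$$

First, $\rho_1$ and $a_1$ are bounded. At each time,

$$\|R_2\|\le C(1+\|\partial_t\psi\|_\infty)\le C(1+\|\partial_t^2\psi\|).$$

So Gronwall's inequality bounds $a_2$, and with it $b_1$ and $\rho_2$.

Let $\sigma=\max(s,5)$. We prove by induction that

$$c_k:=\max(a_{k+1},b_k,\rho_{k+1})\le C_1M^{(k-1)_+}k!^\sigma.$$

We have just shown this for $k=0,1$. Below, $M$ is large and $C$ does not depend on it.

Let $k\ge2$. A term of $R_{k+1}$ has $j_0$ derivatives on the coefficient and $j_1\ge j_2,j_3$ on the wavefunction factors. These indices add up to $k+1$, and $j_1\le k$. Estimate the $j_1$ factor in $L^2$ and the others in the maximum norm.

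The terms with $j_0\ge k$ are bounded by $CM^{k-2}k!^\sigma$ once $M$ is large. So is $\|\partial_t^{k+1}\psi(0)\|$.

In every other term, the four numbers $j_0,\,j_1-1,\,j_2,\,j_3$ are nonnegative, are less than $k$, and add up to $k$. At least two are nonzero, so their multinomial coefficient $\nu$ is at least $k$. The Leibniz coefficient is at most $(k+1)\nu$. By the induction hypothesis, the term is at most

$$C(k+1)\,\nu\,M^{k-2}(k!/\nu)^\sigma\le Ck^{2-\sigma}M^{k-2}k!^\sigma.$$

There are $O(k^3)$ terms and $\sigma\ge5$. Hence $\rho_{k+1}\le CM^{k-2}k!^\sigma$, and Eq. (B1) gives $c_k\le C_2M^{k-2}k!^\sigma$. Taking $M\ge C_2/C_1$ closes the induction and proves Proposition 4. ∎
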